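# Subdiffusion in the Nonlinear Stark Ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the discrete nonlinear Schrödinger equation in a constant field and ask how fast a wave packet can spread along the field. For the cubic equation we prove that its width changes by at most $Ct^{1/3}$, so that its second moment is $\mathcal O(t^{2/3})$. The bound holds for all times, for every initial condition of finite width and for every strength of the nonlinearity. The dimension is arbitrary, and any bounded potential may be added. For the nonlinearity $|u|^{2\sigma}u$ the exponent is $1/(\sigma+2)$. On the one-dimensional ladder, with integer $\sigma$, we construct for each large $t$ a packet that attains the bound up to a factor $(\log t)^2$.

**Contents**

1. Introduction
2. Functions of the linear operator
3. The energy above a given level
4. Comparison with a moving barrier
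5. Averaging over the Bloch period
6. Evolution equations for density and chirp
7. Convexity of the averaged Hamiltonian
8. An approximate solution
9. Bounds on the deviation
10. Growth of the width

## 1 Introduction

This paper is about the equation

$$
i\dot u_x=-\sum_{|x'-x|=1}u_{x'}+U_xu_x+\beta|u_x|^{2\sigma}u_x,\qquad x\in\mathbb Z^d, \tag{1.1}
$$

with $\beta\in\mathbb R$ and $\sigma>0$. The potential we have in mind is $U_x=F\cdot x+V_x$, with a field $F\ne0$ and a bounded $V$. For the upper bound we only need that $U$ is real and

$$
|U_x-U_{x'}|\le\Lambda\qquad\text{when }|x-x'|=1 . \tag{1.2}
$$

The nonlinearity is Lipschitz on bounded subsets of $\ell^2$, and the mass $\sum|u_x|^2$ is conserved. Hence (1.1), in integral form, has a unique global solution for every initial condition in $\ell^2$. Since $\beta$ is arbitrary, we normalize the mass to be 1. We measure the size of a packet by its widths

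$$
r_p(t)=\Big(\sum_x|U_x|^p\,|u_x(t)|^2\Big)^{1/p},\qquad p\ge1 .
$$

If $U_x=F\cdot x+V_x$, replacing $U_x$ by $F\cdot x$ in this formula changes $r_p$ by at most $\|V\|_\infty$.

For $d=1$, $V=0$ and $\beta=0$, the spectrum is the Stark ladder $F\mathbb Z$ and every solution is periodic in time. With the cubic term, simulations show subdiffusive spreading, both without disorder [11, 12] and with it [7]. Because the ladder is completely resonant, one cannot rely on nonresonance conditions to slow the dynamics down. The question is whether the motion really stays subdiffusive for all times, and how large its exponent can be.

The main obstacle is familiar from the random Schrödinger equation without a field [6]. Part of the mass might stay concentrated and wander, and then the nonlinearity never becomes weak. This is why the all-time result of [4] bounds the maximum of the packet and leaves its second moment open. Bounds on the extent of the packet have been obtained on long finite time intervals [2, 16], or when the nonlinear coupling decays in space [1]. For the disordered Stark ladder, special localized solutions are constructed in [9]. Tilted quantum many-body systems are studied in [5, 14]. We know of no published subdiffusive bound for (1.1) that holds for all times.

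The mechanism behind our bound is the following. Consider

$$
w(y,t)=\sum_x(U_x-y)_+\,|u_x(t)|^2,\qquad y\in\mathbb R . \tag{1.3}
$$

This is the potential energy of the mass lying above the level $y$, measured from that level. It is convex in $y$, and $\partial_y^2w$ is the density of the packet. Mass and energy are both locally conserved. Therefore, after a small correction, $w(y,\cdot)$ can change only through the nonlinear interaction near the level $y$. We will give a precise meaning to the resulting inequality

$$
|\partial_tw|\lesssim(\partial_y^2w)^{\sigma+1}. \tag{1.4}
$$

A concentrated piece of the packet is a sharp corner of the graph of $w$, and such a corner cannot touch a slowly varying barrier from below. So the density is automatically low at any point of contact, whatever the solution does elsewhere.

**Theorem 1.1.** *Assume (1.2). There are constants $C,c>0$, depending only on $d,\Lambda,\sigma$ and $|\beta|$, with the following property. For every $p\ge1$ and every solution of (1.1) of mass 1 with $r_p(0)<\infty$,*

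$$
|r_p(t)-r_p(0)|\le Cp\,(1+|t|)^{1/(\sigma+2)},\qquad t\in\mathbb R . \tag{1.5}
$$

*If $|U_x|\le a$ on the support of $u(0)$, then for all $y\ge0$ and $t\in\mathbb R$,*

$$
\sum_{|U_x|\ge a+y}|u_x(t)|^2\le C\exp\Big(-\frac{c\,y}{(1+|t|)^{1/(\sigma+2)}}\Big). \tag{1.6}
$$

The exponent in (1.5) cannot be lowered.

**Theorem 1.2.** *Let $d=1$ and $U_x=Fx$, with $F\neq0$, $\beta\ne0$ and $\sigma\in\{1,2,\dots\}$. There is a $c>0$ such that, for every sufficiently large $T$, some solution of (1.1) of mass 1, with exponentially decaying initial condition, satisfies*

$$
r_2(T)-r_2(0)\ge c\,\frac{T^{1/(\sigma+2)}}{(\log T)^2}. \tag{1.7}
$$

**Remark 1.3.** The initial condition in Theorem 1.2 depends on $T$. Together, the two theorems determine the exponent of the largest gain in width that is possible in time $T$. We do not prove that a single solution spreads without bound. Theorem 1.1 also says nothing about motion perpendicular to the field, or about the case $F=0$.

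**Remark 1.4.** For the cubic equation, the nonlinear diffusion model of [11] gives a width of order $t^{1/4}$. That model describes packets with incoherent phases. The packets of Theorem 1.2 are coherent: their phase is close to a quadratic function of position.

**Remark 1.5.** Several ingredients have precedents. It is observed in [7] that conservation of the total energy prevents the packet from travelling as a whole. The local version of this constraint underlies the hydrodynamics of tilted systems in [8]. With equality, (1.4) is a twice integrated porous medium equation, for which comparison arguments are classical [15]. Local redistributions of mass that preserve its center also appear in the solution of the overhang problem [13]. Section 2 is a commutator expansion of the kind used for propagation estimates [10], and Section 9 uses the relative energy method of Dafermos [3].

Theorem 1.1 is proved in Sections 2–4. The precise form of (1.4) is Proposition 3.2, and it is integrated in Section 4. The proof of Theorem 1.2 occupies the remaining sections. In Sections 5–7 we show that the averaged Hamiltonian is convex in the density and the second difference of the phase. Section 8 constructs a slowly varying approximate solution, Section 9 shows that a true solution follows it, and Section 10 computes the growth of its width.

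Throughout, $C$ and $c$ are positive constants that may change from line to line.

## 2 Functions of the linear operator

Until the limit is taken in Section 4, we restrict (1.1) to a finite box, omitting the hopping terms that leave it. We consider a nonzero solution of mass at most 1. All operators are then matrices, and no constant will depend on the box.

Write the linear part of (1.1) as $H=U+A$, where $A$ is the hopping matrix. Let $\gamma$ be the standard Gaussian density, and set

$$
f(z)=\int(z-z')_+\,\gamma(z')\,dz' .
$$

Then

$$
f''=\gamma,\qquad 0\le f(z)-z_+\le Ce^{-|z|},\qquad 0\le f'(z)\le C\min(1,e^z). \tag{2.1}
$$

We need to know that the remainder

$$
R_y=f(H-y)-f(U-y)-f'(U-y)A \tag{2.2}
$$

lives near the level $y$.

**Lemma 2.1.** *For all $y\in\mathbb R$ and $K\ge1$,*

$$
\big\|e^{|U-y|}R_y\,e^{|U-y|}\big\|\le C, \tag{2.3}
$$

$$
e^{-|H-y|/K}\ge c\,e^{-|U-y|/K}. \tag{2.4}
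$$

*The constants depend only on $d$ and $\Lambda$.*

*Proof.* The matrix $W(s)=e^{-isU}e^{isH}$ is entire in $s$ and solves

$$
W'(s)=i\,e^{-isU}Ae^{isU}\,W(s),\qquad W(0)=1 .
$$

Let $b\in[-1,1]$ and $|\operatorname{Im}s|\le2$. By (1.2), the nonzero entries of $e^{-bU}e^{-isU}Ae^{isU}e^{bU}$ have modulus at most $e^{3\Lambda}$. Integrating along the segment from $0$ to $s$ gives

$$
\|e^{-bU}W(s)e^{bU}\|\le e^{C|s|}. \tag{2.5}
$$

The function $B(s)=s^{-2}(W(s)-1-isA)$ is also entire. By (2.5), and the maximum principle on $|s|\le1$, it satisfies $\|e^{-bU}B(s)e^{bU}\|\le Ce^{C|s|}$ in the same strip.

Since $f''=\gamma$, we have

$$
f(z)=f(0)+f'(0)z-\frac1{2\pi}\int_{\mathbb R}\frac{e^{isz}-1-isz}{s^2}\,e^{-s^2/2}\,ds .
$$

Affine functions do not contribute to (2.2), and therefore

$$
R_y=-\frac1{2\pi}\int_{\mathbb R}e^{is(U-y)}B(s)\,e^{-s^2/2}\,ds .
$$

For $a,b\in\{-1,1\}$ this gives

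$$
e^{a(U-y)}R_y\,e^{b(U-y)}=-\frac1{2\pi}\int_{\mathbb R}e^{(is+a+b)(U-y)}\,e^{-bU}B(s)e^{bU}\,e^{-s^2/2}\,ds .
$$

Move the contour to $\operatorname{Im}s=a+b$. The first factor is unitary there, so the integral is bounded by a constant. Summing over the four choices of signs, and using $e^{|z|}\le e^z+e^{-z}$, we obtain (2.3).

For real $|a|\le1$ we have $e^{aH}e^{-aU}=W(-ia)^*$. Thus $\|e^{a(H-y)}v\|\le C\|e^{a(U-y)}v\|$ for every vector $v$. Taking $a=\pm1/(2K)$, we find

$$
\cosh\big((H-y)/K\big)\le C\cosh\big((U-y)/K\big).
$$

Inversion reverses the order of positive matrices. Since $e^{-|z|}\le1/\cosh z\le2e^{-|z|}$, this proves (2.4). ∎

## 3 The energy above a given level

The corrected version of $w$ is

$$
E(y,t)=\langle u,f(H-y)u\rangle+\frac{\beta}{\sigma+1}\sum_xf'(U_x-y)\,|u_x|^{2\sigma+2}, \tag{3.1}
$$

where $u=u(t)$ and the scalar product is antilinear in its first argument. We compare it with $w$ by means of

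$$
m(y,t)=\sum_x\min(1,e^{U_x-y})\,|u_x(t)|^2 .
$$

**Lemma 3.1.** *There is a constant $C_0$ such that $|E-w|\le C_0\,m$.*

*Proof.* Insert (2.2) into (3.1). By (2.3), $|\langle u,R_yu\rangle|\le Cm$. By (2.1) and (1.2), $|\langle u,f'(U-y)Au\rangle|\le Cm$. The difference $\langle u,f(U-y)u\rangle-w$ and the last term of (3.1) obey the same bound, by (2.1) and $|u_x|\le1$. ∎

The second derivative in (1.4) is replaced by an average on a fixed scale $K$:

$$
\mathcal D\varphi(y)=\frac12\int_{\mathbb R}\big(\varphi(y+K\xi)-\varphi(y)\big)\,e^{-|\xi|}\,d\xi .
$$

A direct integration shows that

$$
\mathcal D(z-\cdot)_+\,(y)=\tfrac K2\,e^{-|z-y|/K}. \tag{3.2}
$$

**Proposition 3.2.** *There is a constant $C_1$ such that, if $K$ is large enough in terms of $d,\Lambda,\sigma,|\beta|$, then*

$$
\mathcal DE\ge0,\qquad|\partial_tE|\le C_1(\mathcal DE)^{\sigma+1}. \tag{3.3}
$$

*Proof.* We compare both sides with the local mass

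$$
\mu(y,t)=\sum_xe^{-|U_x-y|/K}|u_x(t)|^2 .
$$

Let $\mathcal N=\beta|u|^{2\sigma}u$. Since $f(H-y)$ commutes with $H$, the time derivative of the first term of (3.1) is $-2\operatorname{Im}\langle\mathcal N,f(H-y)u\rangle$. Only the hopping changes $|u_x|$, so the derivative of the second term is $2\operatorname{Im}\langle\mathcal N,f'(U-y)Au\rangle$. Finally, $\langle\mathcal N,f(U-y)u\rangle$ is real. We arrive at the identity

$$
\partial_tE=-2\operatorname{Im}\langle\mathcal N,R_yu\rangle .
$$

Put $v_x=e^{-|U_x-y|/(2K)}|u_x|$, so that $\|v\|^2=\mu$. For $K\ge\sigma+1$, (2.3) yields

$$
|\partial_tE|\le C\,\|v^{2\sigma+1}\|\,\|v\|\le C_1\mu^{\sigma+1}. \tag{3.4}
$$

Next, let $g=\gamma*\frac K2e^{-|\cdot|/K}$. By (3.2),

$$
\mathcal DE=\langle u,g(H-y)u\rangle+\frac\beta{\sigma+1}\sum_xg'(U_x-y)|u_x|^{2\sigma+2}.
$$

We have $g(z)\ge cKe^{-|z|/K}$ and $|g'(z)|\le Ce^{-|z|/K}$, with constants independent of $K\ge1$. By (2.4), it follows that $\mathcal DE\ge(cK-C|\beta|)\mu$. This is at least $\mu$ when $K$ is large, and (3.4) completes the proof. ∎

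From now on $K$ is fixed so that Proposition 3.2 holds and $K\ge\max(2,2eC_0)$.

## 4 Comparison with a moving barrier

Let $h(z)=\log(1+e^z)$. For $\ell\ge2K$, we define

$$
\bar E(y,t)=\sum_x|u_x(0)|^2\;\ell\,h\Big(\frac{U_x-y+2C_0+v_\ell t}{\ell}\Big),\qquad v_\ell=2C_1\Big(\frac{8K^2}{\ell}\Big)^{\sigma+1}.
$$

This is the initial profile $w(\cdot,0)$, smoothed on the scale $\ell$ and moved at the speed $v_\ell$.

**Proposition 4.1.** *For all $y\in\mathbb R$ and $t\ge0$, one has $E(y,t)\le\bar E(y,t)$.*

*Proof.* We start with $t=0$. By convexity,

$$
\ell\,h\big((z+2C_0)/\ell\big)\ge\ell\,h(z/\ell)+2C_0h'(z/\ell)\ge z_++C_0\min(1,e^z).
$$

Hence $\bar E\ge w+C_0m\ge E$ at $t=0$.

Next we check that $\bar E$ is a strict supersolution of (3.3). Let $S=-\partial_y\bar E$, so that $0<S<1$. From $0<h''\le h'$ we get

$$
0\le\partial_y^2\bar E(y',t)\le\ell^{-1}S(y',t)\le\ell^{-1}e^{|y'-y|/\ell}S(y,t).
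$$

Since $\ell\ge2K$, Taylor's formula gives

$$
0\le\mathcal D\bar E\le\frac{K^2S}{2\ell}\int_0^\infty\xi^2e^{-\xi/2}\,d\xi=\frac{8K^2S}\ell .
$$

Therefore

$$
\partial_t\bar E=v_\ell S>C_1(\mathcal D\bar E)^{\sigma+1}. \tag{4.1}
$$

Now fix $\varepsilon>0$ and $T>0$, and suppose that $E\ge\bar E+\varepsilon$ somewhere in $\mathbb R\times[0,T]$. The box is finite, so (3.4) shows that $\partial_tE\to0$ as $|y|\to\infty$, uniformly in $t$. Since $E(y,0)\le\bar E(y,0)\le\bar E(y,t)$, the set where $E\ge\bar E+\varepsilon$ is compact and does not meet $t=0$.

Choose a point $(y,t)$ of this set with minimal $t$. At that time, $E-\bar E$ has a global maximum at $y$, and so $\mathcal DE\le\mathcal D\bar E$ there. By the minimality of $t$, we also have $\partial_tE\ge\partial_t\bar E$. These inequalities contradict (3.3) and (4.1). ∎

We now remove the correction and the box. Let $\xi$ and $\zeta$ be independent random variables with the densities $\frac12e^{-|\cdot|}$ and $h''$, and let $\Theta=1+|\xi|+|\zeta|$. Then $\mathbb Ee^{\Theta/2}<\infty$ and $(\mathbb E\Theta^p)^{1/p}\le Cp$.

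**Corollary 4.2.** *Let $L=C(1+t)^{1/(\sigma+2)}$ with a suitable constant $C$. Every solution of (1.1) on $\mathbb Z^d$ of mass 1 satisfies, for all $t\ge0$ and $y\in\mathbb R$,*

$$
\sum_x(U_x-y)_+|u_x(t)|^2\le\sum_x|u_x(0)|^2\;\mathbb E\,(U_x+L\Theta-y)_+ . \tag{4.2}
$$

*Proof.* We first stay in the box. We know that $w-C_0m\le\bar E$, and we average this inequality over the points $y-K\xi$.

Put $\varphi(z)=\mathbb E(z+K\xi)_+$. This function is convex, and $\varphi'(z)\ge\frac12\min(1,e^{z/K})$. Hence

$$
\varphi(z)-\varphi(z-K)\ge\frac K{2e}\min(1,e^{z/K}).
$$

For $K\ge2$, a direct integration gives $\mathbb E\min(1,e^{z+K\xi})\le\min(1,e^{z/K})$. Since $K\ge2eC_0$, we obtain

$$
\mathbb E\big[(z+K\xi)_+-C_0\min(1,e^{z+K\xi})\big]\ge\varphi(z-K)\ge(z-K)_+ .
$$

Thus $w(y+K,t)\le\mathbb E\,\bar E(y-K\xi,t)$. Using $\ell h(z/\ell)=\mathbb E(z+\ell\zeta)_+$, we can write this as

$$
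w(y,t)\le\sum_x|u_x(0)|^2\;\mathbb E\big(U_x+K+2C_0+v_\ell t+K\xi+\ell\zeta-y\big)_+ .
$$

For the given $t$, choose $\ell=2K(1+t)^{1/(\sigma+2)}$. Then $v_\ell t\le C\ell$, and (4.2) follows in the box.

Finally, let the boxes increase to $\mathbb Z^d$, restricting $u(0)$ to each of them. In the variables $e^{itU}u$, the truncated vector fields are uniformly Lipschitz on the unit ball of $\ell^2$, and they converge pointwise to the full vector field. By Gronwall's inequality, the solutions converge in $\ell^2$. Fatou's lemma gives (4.2) on $\mathbb Z^d$. ∎

*Proof of Theorem 1.1.* The functions $z_+^p$ and $e^{z/(2L)}$ are mixtures, with nonnegative weights, of the functions $(z-y)_+$. So (4.2) holds for them as well.

The sequence $(-1)^{x_1+\dots+x_d}\,\overline{u_x(t)}$ solves (1.1) with $(U,\beta)$ replaced by $(-U,-\beta)$. Hence (4.2) also holds for $-U$. Adding the two inequalities for $z_+^p$ gives

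$$
r_p(t)^p\le\sum_\pm\sum_x|u_x(0)|^2\;\mathbb E\big((\pm U_x)_++L\Theta\big)^p .
$$

By Minkowski's inequality,

$$
r_p(t)\le r_p(0)+2L\,(\mathbb E\Theta^p)^{1/p}\le r_p(0)+CpL .
$$

Since $s\mapsto\overline{u(t_0-s)}$ solves (1.1) for every $t_0$, the opposite inequality and the case $t<0$ follow. This proves (1.5).

If $|U_x|\le a$ on the support of $u(0)$, the exponential function gives

$$
\sum_xe^{\pm U_x/(2L)}|u_x(t)|^2\le e^{a/(2L)}\,\mathbb Ee^{\Theta/2},
$$

and (1.6) follows from Markov's inequality. ∎

## 5 Averaging over the Bloch period

We turn to Theorem 1.2. By the reflection $x\mapsto-x$, we may assume $F>0$. The map $u_x\mapsto(-1)^x\overline{u_{-x}}$ keeps $F$ and changes the sign of $\beta$, so we may also assume $\beta>0$. Neither map changes $r_2$.

From here on, $\ell$ is a large parameter, the width of the packet. Constants may depend on $F,\beta,\sigma$, but not on $\ell$. We fix

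$$
N=3\sigma+5 .
$$

Let $\lambda=2/F$. The Bessel functions $\phi_n(x)=J_{x-n}(\lambda)$ form an orthonormal basis of $\ell^2(\mathbb Z)$, with $H\phi_n=Fn\,\phi_n$. They decay faster than any exponential in $|x-n|$. Writing $u(t)=\sum_ne^{-iFnt}c_n(t)\phi_n$, we get

$$
i\dot c_n=\frac{\partial P}{\partial\bar c_n},\qquad P(t,c)=\frac\beta{\sigma+1}\sum_x\Big|\sum_ne^{-iFnt}c_n\phi_n(x)\Big|^{2\sigma+2}. \tag{5.1}
$$

Let $Z_0$ be the average of $P$ over one period in $t$.

For $\mathbf n\in\mathbb Z^{2j}$, put

$$
\omega(\mathbf n)=n_1+\dots+n_j-n_{j+1}-\dots-n_{2j},\qquad\operatorname{diam}\mathbf n=\max_in_i-\min_in_i .
$$

**Definition 5.1.** A *local Hamiltonian* of degree $2j$ is a real-valued function of the form

$$
\sum_{\mathbf n\in\mathbb Z^{2j}}p_{\mathbf n}\,e^{-iFt\omega(\mathbf n)}\,c_{n_1}\cdots c_{n_j}\,\bar c_{n_{j+1}}\cdots\bar c_{n_{2j}} .
$$

The constants $p_{\mathbf n}$ must be invariant under a common translation of the indices, and must satisfy $|p_{\mathbf n}|\le C_ae^{-a\operatorname{diam}\mathbf n}$ for every $a>0$.

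The function $P$ is a local Hamiltonian with real coefficients. The Poisson bracket of local Hamiltonians of degrees $2j$ and $2j'$ is a local Hamiltonian of degree $2(j+j'-1)$. Indeed, the contracted index cancels in $\omega$, and the diameter is at most the sum of the two diameters.

We work in the Banach space $X\subset\ell^2$ with the norm

$$
\|c\|_X=\sup_n|c_n|\cosh(n/\ell)^{1/2},\qquad\ell\ge1 .
$$

The weight changes by at most a factor $e^{1/2}$ from one site to the next. Hence the vector field of a local Hamiltonian is a bounded polynomial map on $X$, uniformly in $\ell$ and $t$. The same holds for its time derivatives.

**Lemma 5.2.** *On a ball in $X$ of radius independent of $\ell$, there is a change of variables $c=\Phi_t(b)$ that preserves the mass, satisfies*

$$
\|\Phi_t(b)-b\|_X\le C\|b\|_X^{2\sigma+1}, \tag{5.2}
$$

*and transforms (5.1) into*

$$
i\dot b=\frac{\partial\tilde Z}{\partial\bar b}+\mathcal O\big(\|b\|_X^{2N+1}\big).
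$$

*Here $\tilde Z$ is a sum of local Hamiltonians of degrees $2\sigma+2,\dots,2N$ containing only terms with $\omega(\mathbf n)=0$. Its part of lowest degree is $Z_0$.*

*Proof.* This is the usual averaging by Lie transforms. Suppose that the terms of degree below $2j$ already have the required form. Let $G$ be the part of degree $2j$ with $\omega\ne0$. Dividing its coefficients by $-iF\omega(\mathbf n)$ gives a local Hamiltonian $\chi$ with $\partial_t\chi=G$. There are no small divisors, because $\omega$ is an integer.

Let $\Psi^s$ be the Hamiltonian flow of $\chi(t,\cdot)$ at frozen $t$. For $|s|\le1$ it is real analytic on a ball in $X$, with bounds uniform in $\ell$ and $t$. It preserves the mass, since $\chi$ is invariant under $c\mapsto e^{i\vartheta}c$. The substitution $c=\Psi^1(b)$ replaces the current Hamiltonian $\mathcal H$ by

$$
\mathcal H\circ\Psi^1-\int_0^1(\partial_t\chi)\circ\Psi^s\,ds .
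$$

This removes $G$ and otherwise changes only terms of degree above $2j$. The Taylor terms of the new Hamiltonian are iterated Poisson brackets, so they are local Hamiltonians.

We carry out this step for $j=\sigma+1,\dots,N$. Each step has the form $b\mapsto b+\mathcal O(\|b\|_X^{2j-1})$, which gives (5.2). Taylor's formula for the final vector field bounds the remainder. ∎

Let $Z$ be obtained from $\tilde Z$ by keeping only the terms with $\operatorname{diam}\mathbf n\le\log\ell$. The omitted terms have a vector field of size $\mathcal O(\ell^{-N}\|b\|_X)$. Thus, as long as $\|b\|_X=\mathcal O(\ell^{-1/2})$,

$$
\Big\|i\dot b-\frac{\partial Z}{\partial\bar b}\Big\|_X\le C\ell^{-N-1/2}. \tag{5.3}
$$

## 6 Evolution equations for density and chirp

We take as reference density

$$
\varrho_n=\frac{a_\ell}{\cosh(n/\ell)},\qquad\sum_n\varrho_n=1,
$$

so that $a_\ell$ is of order $1/\ell$. We introduce the variables

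$$
b_n=\sqrt{\rho_n}\,e^{i\theta_n},\qquad\rho_n=\varrho_n(1+q_n),\qquad\kappa_n=(\Delta\theta)_n=\theta_{n+1}-2\theta_n+\theta_{n-1}.
$$

The real phases $\theta_n$ are followed continuously in time. We call $\kappa$ the *chirp*, and we write $Y=(q,\kappa)\in\ell^\infty\times\ell^\infty$.

The Hamiltonian $Z$ depends on the phases only through $\kappa$. To see this, let $\omega(\mathbf n)=0$ and define

$$
\nu_k(\mathbf n)=\sum_{i\le j}(n_i-k)_+-\sum_{i>j}(n_i-k)_+ .
$$

This sequence vanishes unless $\min n_i<k<\max n_i$, and

$$
\sum_k|\nu_k(\mathbf n)|\le C(\operatorname{diam}\mathbf n)^2. \tag{6.1}
$$

Summation by parts gives $\sum_{i\le j}\theta_{n_i}-\sum_{i>j}\theta_{n_i}=\nu\cdot\kappa$. Therefore

$$
Z(Y)=\sum_{\mathbf n}\big(\operatorname{Re}p_{\mathbf n}\cos(\nu\cdot\kappa)-\operatorname{Im}p_{\mathbf n}\sin(\nu\cdot\kappa)\big)\prod_i\big(\varrho_{n_i}(1+q_{n_i})\big)^{1/2}, \tag{6.2}
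$$

where the sum runs over the terms retained in $Z$.

Hamilton's equations for $Z$ read $\dot\rho=\partial_\theta Z$ and $\dot\theta=-\partial_\rho Z$. As long as $\|q\|_\infty\le\frac12$, the modulus $|b_n|$ is comparable to $(\ell\cosh(n/\ell))^{-1/2}$. Hence (5.3) becomes

$$
\dot Y=\mathcal F(Y)+e(t),\qquad\|e(t)\|_\infty\le C\ell^{-N}, \tag{6.3}
$$

with

$$
\mathcal F(Y)=\Big(\varrho^{-1}\Delta\,\partial_\kappa Z,\;-\Delta\big(\varrho^{-1}\partial_qZ\big)\Big). \tag{6.4}
$$

Note that $\mathcal F=\mathcal J\nabla Z$, where the operator $\mathcal J$ is antisymmetric and independent of $Y$.

Variations $\eta$ of $Y$ will be measured in the norm

$$
|\eta|_*^2=\sum_n\varrho_n^{\sigma+1}|\eta_n|^2 .
$$

Clearly $|\eta|_*\le C\|\eta\|_\infty$.

**Lemma 6.1.** *For $\|q\|_\infty\le\frac12$, one has*

$$
|(\nabla Z)_n|\le C\varrho_n^{\sigma+1},\qquad|\mathcal F(Y)_n|\le C\varrho_n^\sigma, \tag{6.5}
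$$

$$
|D^2Z[\eta,\eta']|\le C|\eta|_*|\eta'|_*,\qquad|D^3Z[\eta,\eta',\eta'']|\le C|\eta|_*|\eta'|_*\|\eta''\|_\infty . \tag{6.6}
$$

*Proof.* A term of (6.2) involves only the sites between $\min n_i$ and $\max n_i$. On this interval, $\varrho$ varies by a factor $1+\mathcal O(\operatorname{diam}\mathbf n/\ell)$. For any site $k$ of the interval, the term and its partial derivatives of order at most three are therefore bounded by $C|p_{\mathbf n}|(1+\operatorname{diam}\mathbf n)^6\varrho_k^{\sigma+1}$. Summing over $\mathbf n$, with the decay of $p_{\mathbf n}$ and the Cauchy–Schwarz inequality, gives the assertions. ∎

## 7 Convexity of the averaged Hamiltonian

The stability of our packets rests on the following fact.

**Proposition 7.1.** *There are $c_0>0$ and $\delta\in(0,\frac12)$ such that, for large $\ell$ and $\|Y\|_\infty\le\delta$,*

$$
D^2Z(Y)[\eta,\eta]\ge c_0|\eta|_*^2 .
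$$

We reduce this to the case of constant density. Let $Q$ be the Hessian of $Z_0$ with respect to $(q,\kappa)$ at $(0,0)$, when $\varrho$ is replaced by the constant 1. It is defined term by term, and is a translation invariant quadratic form with a rapidly decaying kernel.

**Lemma 7.2.** *One has $Q[q,\kappa]\ge c\,(\|q\|_2^2+\|\kappa\|_2^2)$.*

We first show how the proposition follows.

*Proof of Proposition 7.1.* Consider the entry $(k,k')$ of the Hessian of a term of lowest degree in (6.2), at $Y=0$. It contains the factor $\prod_i\varrho_{n_i}^{1/2}$. Replacing this by $(\varrho_k\varrho_{k'})^{(\sigma+1)/2}$ causes a relative error $\mathcal O(\operatorname{diam}\mathbf n/\ell)$.

Terms of higher degree carry an extra factor $\mathcal O(1/\ell)$. The terms of $Q$ with $\operatorname{diam}\mathbf n>\log\ell$ have total norm $\mathcal O(1/\ell)$. Hence

$$
D^2Z(0)[\eta,\eta]=Q\big[\varrho^{(\sigma+1)/2}\eta\big]+\mathcal O(1/\ell)\,|\eta|_*^2 .
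$$

Lemma 7.2 gives the assertion at $Y=0$. The bound on $D^3Z$ in (6.6) extends it to a ball of fixed radius. ∎

*Proof of Lemma 7.2.* We use the generating function $\sum_mJ_m(\lambda)e^{ims}=e^{i\lambda\sin s}$. It shows that

$$
Z_0(c)=\frac\beta{\sigma+1}\Big\langle\sum_x|(M_sc)_x|^{2\sigma+2}\Big\rangle_s ,
$$

where $\langle\cdot\rangle_s$ is the average over $s\in[0,2\pi]$. Here $M_s$ is the convolution operator that multiplies $e^{ikn}$ by

$$
e^{i\lambda(\sin(s-k)-\sin s)}=e^{-i\lambda\cos s\sin k}\,e^{-i\alpha},\qquad\alpha=\lambda(1-\cos k)\sin s .
$$

It is unitary, and both it and its adjoint fix the constant sequence.

Take $c_n=(1+q_n)^{1/2}e^{i\theta_n}$ with finitely supported $q$ and $\theta$. Then

$$
\sum_x\big(|(M_sc)_x|^2-1\big)=\sum_nq_n .
$$

The right side is linear in $q$, so subtracting a multiple of it does not change the Hessian. We may therefore replace $Z_0$ by

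$$
\Big\langle\sum_x\big(\Gamma(|(M_sc)_x|^2)-\Gamma(1)\big)\Big\rangle_s,\qquad\Gamma(\rho)=\beta\Big(\frac{\rho^{\sigma+1}}{\sigma+1}-\rho\Big).
$$

Since $\Gamma'(1)=0$ and $\Gamma''(1)=\beta\sigma$, only the first variation of $|M_sc|^2$ is needed. It equals $2\operatorname{Re}M_s(q/2+i\theta)$, and its Fourier transform is

$$
e^{-i\lambda\cos s\sin k}\big(\hat q\cos\alpha+2\hat\theta\sin\alpha\big).
$$

In the square of its modulus, the mixed term is odd in $s$ and averages to zero. Using $\hat\kappa=-2(1-\cos k)\hat\theta$, we find

$$
Q[q,\kappa]=\frac{\beta\sigma}{2\pi}\int_{-\pi}^\pi\Big(\langle\cos^2\alpha\rangle_s\,|\hat q|^2+\frac{\langle\sin^2\alpha\rangle_s}{(1-\cos k)^2}\,|\hat\kappa|^2\Big)\,dk .
$$

Both coefficients are continuous and strictly positive on $[-\pi,\pi]$, the second having the value $\lambda^2/2$ at $k=0$. Second differences of finitely supported sequences are dense in $\ell^2$, so the formula holds for all $q,\kappa\in\ell^2$. ∎

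## 8 An approximate solution

We choose the initial condition

$$
b_n(0)=\sqrt{\varrho_n}\;e^{i\kappa_0n^2/2},\qquad\kappa_0=\delta/2 .
$$

Thus $Y(0)$ is the constant sequence $Y_0=(0,\kappa_0)$. By Lemma 5.2, the corresponding $u(0)$ has mass 1 and decays exponentially. We follow the solution up to the time

$$
T=\tau\,\ell^{\sigma+2},\qquad\tau=\frac{c_1}{(\log\ell)^2}, \tag{8.1}
$$

where $c_1>0$ is a small constant.

**Proposition 8.1.** *If $c_1$ is small and $\ell$ is large, there is a real $C^1$ curve $\bar Y:[0,T]\to\ell^\infty\times\ell^\infty$ with $\bar Y(0)=Y_0$ and*

$$
\|\bar Y-Y_0\|_\infty\le C\tau,\qquad\|\partial_t\bar Y\|_\infty\le C\ell^{-\sigma-2},\qquad\|\partial_t\bar Y-\mathcal F(\bar Y)\|_\infty\le C\ell^{-N}.
$$

*Proof.* We regard sequences as functions of $z=n/\ell$, so that $\varrho(z)=a_\ell/\cosh z$. A shift by $k$ sites becomes a translation by $k/\ell$. With this convention, (6.2) and (6.4) define $\mathcal F$ on functions of $z$, and $\mathcal F$ preserves reality on the real axis.

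For $0\le a\le1$, let $\|\cdot\|_{(a)}$ be the supremum norm on the strip $|\operatorname{Im}z|\le a$. We claim that if $Y$ and $Y'$ are holomorphic and within $1/\log\ell$ of $Y_0$ in this norm, then for $0\le a'<a$,

$$
\|\mathcal F(Y)\|_{(a')}\le\frac{C\ell^{-\sigma-2}}{(a-a')^2},\qquad\|\mathcal F(Y)-\mathcal F(Y')\|_{(a')}\le\frac{C\ell^{-\sigma-2}}{(a-a')^2}\,\|Y-Y'\|_{(a)} . \tag{8.2}
$$

To prove this, note that $\varrho$ has no zeros in $|\operatorname{Im}z|\le1$, and that $\log\varrho$ has a bounded derivative there. Moreover, $|\operatorname{Im}\kappa|\le1/\log\ell$ and $\operatorname{diam}\mathbf n\le\log\ell$. So (6.1) gives

$$
|\operatorname{Im}(\nu\cdot\kappa)|\le C\operatorname{diam}\mathbf n .
$$

The sines and cosines in (6.2) are thus at most $e^{C\operatorname{diam}\mathbf n}$, which the decay of $p_{\mathbf n}$ absorbs. It follows that $\varrho^{-\sigma-1}\nabla Z$ is bounded and Lipschitz in $Y$ for the norm $\|\cdot\|_{(a)}$, uniformly in $\ell$.

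The second difference in (6.4) is at most $\ell^{-2}$ times the supremum of the second derivative on $[z-1/\ell,z+1/\ell]$. We estimate that derivative by Cauchy's formula on discs of radius $a-a'$, on which $|\varrho|$ varies by a bounded factor. Since $|\varrho|^\sigma\le C\ell^{-\sigma}$, we obtain (8.2).

Now consider the Picard iterates

$$
Y^0(t)=Y_0,\qquad Y^{j+1}(t)=Y_0+\int_0^t\mathcal F(Y^j(s))\,ds .
$$

Let $J=\lceil N\log_2\ell\rceil$. For $0\le j\le J$, put

$$
s_j=\frac12-\frac j{4J},\qquad\varepsilon_j=\sup_{t\le T}\|Y^{j+1}(t)-Y^j(t)\|_{(s_j)} .
$$

By (8.2), we have $\varepsilon_0\le C\tau$ and $\varepsilon_j\le C\tau J^2\varepsilon_{j-1}$, provided the preceding iterates stay within $1/\log\ell$ of $Y_0$. Choose $c_1$ so small that $C\tau J^2\le\frac12$. Since $2C\tau\le1/\log\ell$ for large $\ell$, induction shows that the proviso holds and that $\varepsilon_j\le C\tau2^{-j}$.

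Let $\bar Y$ be the restriction of $Y^{J+1}$ to the points $n/\ell$. The first bound follows by summing the $\varepsilon_j$. Since $\partial_t\bar Y=\mathcal F(Y^J)$ and $2^{-J}\le\ell^{-N}$, the other two follow from (8.2) with $a=\frac14$ and $a'=0$. ∎

## 9 Bounds on the deviation

The time $T$ is much longer than the nonlinear time scale $\ell^\sigma$, so a direct Gronwall estimate for $Y-\bar Y$ would be useless. We use the Hamiltonian structure instead.

**Proposition 9.1.** *For large $\ell$, the solution of (6.3) with $Y(0)=Y_0$ exists on $[0,T]$ and satisfies $\|Y(t)-Y_0\|_\infty\le C\tau$.*

*Proof.* Let $[0,T']\subset[0,T]$ be an interval on which $\|Y\|_\infty\le\delta$. There, $\|b\|_X=\mathcal O(\ell^{-1/2})$, so all the preceding estimates apply. Define the relative energy

$$
\mathcal E=Z(Y)-Z(\bar Y)-DZ(\bar Y)[Y-\bar Y].
$$

By Proposition 7.1, $\mathcal E\ge\frac{c_0}2|Y-\bar Y|_*^2$.

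Put $G=\nabla Z(Y)-\nabla Z(\bar Y)$ and $\bar e=\partial_t\bar Y-\mathcal F(\bar Y)$. Then

$$
\dot{\mathcal E}=\langle G,\dot Y\rangle-D^2Z(\bar Y)[\partial_t\bar Y,Y-\bar Y],\qquad\dot Y=\partial_t\bar Y+\mathcal JG+e-\bar e .
$$

The term $\langle G,\mathcal JG\rangle$ vanishes by antisymmetry; the sums converge absolutely by (6.5). What remains is

$$
\dot{\mathcal E}=\Big(\langle G,\partial_t\bar Y\rangle-D^2Z(\bar Y)[\partial_t\bar Y,Y-\bar Y]\Big)+\langle G,e-\bar e\rangle .
$$

The bracket is a Taylor remainder of second order in $Y-\bar Y$. By (6.6), (6.3) and Proposition 8.1,

$$
\dot{\mathcal E}\le C\ell^{-\sigma-2}\,\mathcal E+C\ell^{-N}\mathcal E^{1/2}.
$$

Since $\mathcal E(0)=0$ and $T\le\ell^{\sigma+2}$, we conclude that

$$
|Y-\bar Y|_*\le C\ell^{\sigma+2-N}\qquad\text{on }[0,T'] . \tag{9.1}
$$

We convert this into a pointwise bound by distinguishing two kinds of sites. If $\varrho_n\ge\ell^{-4}$, then (9.1) and $N=3\sigma+5$ give

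$$
|Y_n-\bar Y_n|\le C\ell^{2\sigma+2}\,\ell^{\sigma+2-N}=C/\ell .
$$

If $\varrho_n<\ell^{-4}$, then $Y_n$ hardly moves. Indeed, by (6.3), (6.5) and $\sigma\ge1$,

$$
|Y_n(t)-Y_n(0)|\le CT(\ell^{-4\sigma}+\ell^{-N})\le C/\ell .
$$

Together with Proposition 8.1, this gives $\|Y-Y_0\|_\infty\le C\tau$ on $[0,T']$. For large $\ell$, this is less than $\delta/4$. Thus $Y$ stays strictly inside the ball of radius $\delta$, and by continuity we may take $T'=T$. ∎

## 10 Growth of the width

It remains to show that a packet which keeps its chirp expands.

*Proof of Theorem 1.2.* Let $I(t)=\sum_nn^2\rho_n(t)$, and let $\mathbf 1$ be the constant variation $(q,\kappa)=(0,1)$. Since $\Delta n^2=2$, equations (6.3) and (6.4) give

$$
\dot I=2\sum_n\partial_{\kappa_n}Z(Y)+\mathcal O(\ell^{2-N})=2\,DZ(Y)[\mathbf 1]+\mathcal O(\ell^{2-N}). \tag{10.1}
$$

Note that $|\mathbf 1|_*^2=\sum_n\varrho_n^{\sigma+1}$ is of order $\ell^{-\sigma}$.

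The terms of lowest degree in $Z$ have real coefficients, so by (6.2) they are even in $\kappa$. Only the terms of higher degree contribute to $DZ(0)[\mathbf 1]$, which is therefore $\mathcal O(1/\ell)\,|\mathbf 1|_*^2$. We now use Proposition 7.1 on the segment from $0$ to $Y_0=\kappa_0\mathbf 1$. On the segment from $Y_0$ to $Y(t)$ we use (6.6) and Proposition 9.1. This yields

$$
DZ(Y(t))[\mathbf 1]\ge\Big(c_0\kappa_0-\frac C\ell-C\tau\Big)|\mathbf 1|_*^2\ge c\,\ell^{-\sigma},\qquad0\le t\le T .
$$

By (10.1) and (8.1), $I(T)-I(0)\ge c\tau\ell^2$. Since $I(t)\le C\ell^2$ on $[0,T]$, we get

$$
I(T)^{1/2}-I(0)^{1/2}\ge c\,\tau\ell . \tag{10.2}
$$

Finally, we return to the original variables. Because $\|A\|\le2$, the width $r_2=\|Uu\|$ differs by at most 2 from

$$
\|Hu\|=F\Big(\sum_nn^2|c_n|^2\Big)^{1/2}.
$$

By (5.2),

$$
\Big(\sum_nn^2|c_n-b_n|^2\Big)^{1/2}\le C\ell^{-\sigma-1/2}\,\ell^{3/2}\le C .
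$$

Thus $r_2(t)=F\,I(t)^{1/2}+\mathcal O(1)$ on $[0,T]$, and (10.2) gives

$$
r_2(T)-r_2(0)\ge\frac{c\,\ell}{(\log\ell)^2}.
$$

Every sufficiently large $T$ has the form (8.1) for some large $\ell$, and then $T^{1/(\sigma+2)}\le\ell\le T$. This proves (1.7). ∎
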